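# Sharp genus bounds for amalgamated 3–manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a closed incompressible surface cuts a 3–manifold $M$ into small manifolds $X_1,\dots,X_n$. We prove that their handle numbers satisfy $\sum h(X_l)\le g(M)+n-2$, as conjectured by Sedgwick. For two small manifolds glued along their connected incompressible boundary $F$ this gives
$$g(X\cup_F Y)\ge g(X)+g(Y)-2g(F),$$
which is twice the lower bound of Bachman, Schleimer and Sedgwick. Without smallness we obtain $g(X\cup_F Y)\ge \frac13(g(X)+g(Y))+\chi(F)$. The coefficient $\frac13$ is optimal for every $g(F)\ge2$.

## 1 Introduction

Haken [3] showed that gluing 3–manifolds along a sphere adds their Heegaard genera. Along a surface of positive genus some genus can be lost, and this paper is about how much.

Let $X$ and $Y$ be irreducible 3–manifolds whose boundaries are incompressible copies of a connected surface $F$, and let $M=X\cup_FY$. Amalgamation of Heegaard splittings gives
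$$g(M)\le g(X)+g(Y)-g(F).\tag{1}$$
Equality holds when the gluing map is complicated enough, by work of Lackenby [5], Bachman, Schleimer and Sedgwick [2], and Li [6].

Much weaker estimates are available for an arbitrary gluing map; see the survey [1]. Johannson [4] proved $g(M)\ge\frac15(g(X)+g(Y)-2g(F))$ when $X$ and $Y$ contain no essential annuli or tori. Schultens [13] proved in general that
$$g(M)\ge\tfrac15\big(g(X)+g(Y)-8g(F)+11-4(n_X+n_Y)\big),\tag{2}$$
where $n_X$ and $n_Y$ are the largest numbers of disjoint, non-parallel essential annuli in $X$ and $Y$. For *small* $X$ and $Y$, Bachman, Schleimer and Sedgwick [2, Theorem 5.1] proved $g(M)\ge\frac12(h(X)+h(Y))$, where $h$ is the handle number. Equivalently,
$$g(M)\ge\tfrac12\big(g(X)+g(Y)-2g(F)\big).\tag{3}$$
Our main result removes the factor $\frac12$ and allows any number of pieces.

**Theorem 4.1.** *Let $M$ be a compact, connected, orientable, irreducible 3–manifold with incompressible, possibly empty, boundary. Suppose a non-empty closed incompressible surface cuts $M$ into small manifolds $X_1,\dots,X_n$. Then*
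$$h(X_1)+\dots+h(X_n)\le g(M)+n-2.$$

For closed $M$ this settles a conjecture of Sedgwick [15, Conjecture 1.5], who proved the case $g(M)=2$. In the setting of (3), together with (1), it says that for every gluing map
$$g(X)+g(Y)-2g(F)\ \le\ g(M)\ \le\ g(X)+g(Y)-g(F).$$
An analogue for connected sums of small knots is due to Morimoto and Schultens [7].

Smallness cannot be omitted. Schultens and Weidmann [14] found torus gluings of arbitrarily large genus with $g(M)<\frac12(g(X)+g(Y))$. For general manifolds we prove the following.

**Theorem 5.1.** *If $X$ and $Y$ are compact, connected, orientable and irreducible, with connected incompressible boundary $F$, then*
$$g(X\cup_FY)\ge\tfrac13\big(g(X)+g(Y)\big)+\chi(F).$$

This is always stronger than (2). It is stronger than Johannson's bound unless $g(F)$ is large compared with $g(M)$. Theorem 6.1 shows that $\frac13$ cannot be increased for any fixed $g(F)\ge2$. When $F$ is a torus the best coefficient lies between $\frac13$ and $\frac12$, and we do not determine it. Schirmer [11] has stronger bounds for special torus gluings. The fraction $\frac13$ appeared earlier in work of Scharlemann and Schultens [9] on tunnel numbers and of Weidmann [17] on ranks of malnormal amalgams.

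Both inequalities come from one procedure. The argument of [2] finds one good position for a strongly irreducible surface and reads a handle system off it. Here we shrink each compression body, a move at a time, down to a collar of its negative boundary. This produces a nested sequence of surfaces, each incompressible in the complement of $F$. A small manifold passes from lying essentially outside these surfaces to not doing so in a single step, and the handles used in that step bound its handle number.

## 2 Definitions

All manifolds and surfaces are compact and orientable.

### 2.1 Incompressible surfaces and small manifolds

A properly embedded surface is *incompressible* if it has no compressing disk and no disk or sphere components. Such a surface cuts an irreducible manifold into irreducible, $\pi_1$–injective pieces. A connected, irreducible manifold is *small* if each closed, connected, incompressible surface in it is boundary parallel. A *product* is a manifold $S\times I$ with $S$ closed.

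We use two facts of Waldhausen [16, Section 3] about $S\times I$. A connected incompressible surface missing $S\times\{1\}$ is parallel into $S\times\{0\}$. Disjoint incompressible annuli joining the two ends are isotopic to vertical ones.

### 2.2 Generalized Heegaard splittings

Compression bodies may be disconnected or empty, and have no spheres in their boundaries. Put $j(V)=\chi(\partial_-V)-\chi(V)\ge0$.

Let $M$ be connected and irreducible, with incompressible boundary. Suppose $M$ contains a closed incompressible surface and is not a product. We untelescope a minimal genus splitting, following Scharlemann and Thompson [10] (see [13, Section 1] for the count). This gives a closed incompressible surface $T$, possibly empty, that cuts $M$ into connected manifolds $M_i=V_i\cup_{H_i}W_i$, $1\le i\le m$, such that:

- each $H_i$ is a strongly irreducible Heegaard surface, meaning that every essential disk of $V_i$ meets every essential disk of $W_i$;
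- each component of $T$ lies in $\partial_-W_i$ and in $\partial_-V_k$ for some $i<k$;
- $\sum j(V_i)\le g(M)-1$ and $\sum j(W_i)\le g(M)-1$.

If one of $V_i,W_i$ is a product then so is the other, since $\partial M_i$ is incompressible. We absorb any such $M_i$ into a neighbor. Then each $H_i$ has genus at least two.

We need two known results.

**(E)** (Schultens [12, Lemma 6], [13, Section 1]) An incompressible surface in $M$ can be isotoped to meet $T\cup\bigcup H_i$ only in curves that are essential on both surfaces.

**(N)** (Scharlemann [8]; see [2, Lemma 3.1]) If a simple closed curve on $H_i$ bounds a disk in $M_i$ transverse to $H_i$, then it bounds a disk in $V_i$ or in $W_i$.

### 2.3 Counting handles

The *handle number* $h(X)$ of a connected manifold with boundary is the least number of properly embedded arcs whose exterior is a compression body with negative boundary in $\partial X$. If $\partial X$ is connected then $h(X)=g(X)-g(\partial X)$.

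Let $A$ be a subsurface of $\partial P$, possibly empty. Define $\mu(P,A)$ to be the least value of
$$\#(\text{1–handles})-\#(\text{0–handles})$$
over all handle decompositions of $P$ built on $A\times I$. We call this the *cost* of attaching $P$ along $A$. It is additive over components.

**Lemma 2.1.**

1. *If $P=P_1\cup P_2$, where $P_1\cap P_2$ is a surface $E$, then $\mu(P,A)\le\mu(P_1,A\cap P_1)+\mu(P_2,(A\cap P_2)\cup E)$.*
2. *If $A\subset A'$ and exactly $r$ components of $A'$ miss $A$, then $\mu(P,A')\le\mu(P,A)+r$.*
3. *If $E\subset\partial P$ is an annulus with $E\cap A=\partial E$, then $\mu(P,A)\le\mu(P,A\cup E)+1$.*
4. *If $P$ is built on $A$ from 0– and 1–handles, then $\mu(P,\overline{\partial P\setminus A})\le0$.*
5. *Let $P$ be connected. If $\partial P$ is non-empty and contains no sphere, and $A$ is a union of boundary components, then $0\le h(P)\le\mu(P,A)$. If $P$ is closed then $g(P)\le\mu(P,\emptyset)+1$.*

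*Proof.* For (1), concatenate handle decompositions.

For (2), attach $P$ to $A'\times I$ along $A$, and close the resulting slit with a copy of $\overline{A'\setminus A}\times I$. Each $k$–handle of the surface $A'$ relative to $A$ contributes a $(k+1)$–handle. The surface needs only $r$ handles of index zero.

For (3), apply (1) with $P_1$ a collar of $E$, which consists of a 1–handle and a 2–handle. For (4), pass to the dual decomposition.

For (5), order the handles by index and cancel superfluous 0–handles. This covers every case except $A=\emptyset\ne\partial P$. There duality gives $\mu(P,\partial P)\le\mu(P,\emptyset)+\chi(P)\le\mu(P,\emptyset)$. ∎

## 3 Shrinking compression bodies

This section sets up the procedure used in Sections 4 and 5.

Call an incompressible surface $G$ in a compression body $V$ *admissible* if each of its components meets $\partial_+V$. The components of $V$ cut along $G$ are the *pieces*. The boundary of a piece $P$ is divided into $\partial_+P$, $\partial_-P$ and $G_P$, which come from $\partial_+V$, $\partial_-V$ and $G$. No component of these surfaces is a disk or a sphere.

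**Lemma 3.1.** *Let $G$ be admissible in $V$. Either $V$ is a product and $G$ is vertical, or one of the following holds.*

1. *An essential disk of $V$ misses $G$.*
2. *Some piece is a parallelism $B\times I$ between an annulus $B$ of $G$ and an annulus in $\partial_+V$.*
3. *Some component of $G$ with $\chi<0$ boundary-compresses to $\partial_+V$ along a disk $\Delta$ lying in a piece.*

*Proof.* Suppose first that $G$ consists of annuli joining $\partial_+V$ to $\partial_-V$. All arcs and circles in which $G$ meets an essential disk are inessential in $G$, so surgery gives (1). If there is no essential disk then $V$ is a product and $G$ is vertical.

Otherwise $G$ contains an essential arc with both ends on $\partial_+V$. This arc is homotopic into $\partial_+V$ relative to its ends. Double $V$ along $\partial_+V$. The double of $G$ is then not $\pi_1$–injective, so it has a compressing disk. Choose one that meets $\partial_+V$ minimally. If there is a circle of intersection, an innermost one gives (1). If not, an outermost arc gives a boundary compression $\Delta$ of a component $B$ of $G$.

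We have (3) unless $B$ is an annulus. In that case the frontier of a neighborhood of $B\cup\Delta$, in the piece containing $\Delta$, is a disk missing $G$. If this disk is essential we have (1). If it is not, irreducibility gives (2). ∎

Accordingly there are four *moves*. Each replaces $V$ by a compression body $V'\subset V$ in which $G'=G\cap V'$ is admissible.

- A *cut* removes a neighborhood of an essential disk that misses $G$ and does not lie in a solid torus component.
- A *discard* removes a solid torus component that misses $G$. Note that if a meridian disk misses $G$, then so does the whole solid torus.
- An *annulus move* removes a neighborhood of the piece $B\times I$ in (2). This deletes $B$ from $G$.
- A *band move* removes a neighborhood of the disk $\Delta$ in (3). This boundary-compresses $G$.

The last two moves change $V$ only by an isotopy.

**Lemma 3.2.** *Any sequence of moves, continued as long as possible, ends with a product and a vertical surface. It contains exactly $j(V)$ cuts. Moreover, every piece $P$ is built on $\partial_-P$ from 0– and 1–handles.*

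*Proof.* Each move lowers $(j(V),-\chi(G),|G|+|V|)$ lexicographically. A cut lowers $j$ by one, and the other moves preserve it. The last assertion holds at the end of the sequence. Undoing a move either adds a 1–handle to the pieces or creates a solid torus piece, so it holds throughout. ∎

Now let $M$ be decomposed as in Section 2.2.

**Lemma 3.3.** *Let $F\subset M$ be a closed incompressible surface with no boundary parallel component and no two components parallel. After an isotopy:*

1. *some components of $F$ are components of $T$, and the union of the others meets every $V_i$ and $W_i$ in an admissible surface;*
2. *every $V_i$ contains an essential disk missing $F$.*

*Proof.* Among the positions provided by (E), choose one that lexicographically minimizes
$$\Big(|F\cap T|,\ -\chi\big(F\cap\textstyle\bigcup V_i\big),\ \big|F\cap\textstyle\bigcup H_i\big|\Big).$$
Then $F$ meets each compression body in an incompressible surface. A component of this surface that misses the positive boundary also misses some complete system of disks, so it is parallel into the negative boundary.

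If such a component had boundary, we could push an innermost one across $T$ and lower the first entry. So each such component is closed. It is parallel to a component of $T$ through a region free of $F$, and we slide it onto $T$. This gives (1).

Apply Lemma 3.1 to $V_i$. In its case (2), an isotopy of $F$ across the parallelism lowers the third entry and fixes the others. In its case (3), an isotopy across $\Delta$ lowers the second entry and fixes the first. The new curves bound $\pi_1$–injective subsurfaces of $F$ other than disks, so they are non-trivial in $M$ and essential on both surfaces. Minimality excludes both cases, which proves (2). ∎

With $F$ in this position we perform moves on $V_i$, taking $G$ to be the admissible part of $F\cap V_i$.

**Lemma 3.4.** *Let $V'$ be obtained from $V_i$ by a sequence of moves that includes a cut. Suppose no cut or discard is possible in $V'$. Then $\partial_+V'$, cut along $F$, is incompressible in $M$ cut along $F$.*

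*Proof.* Let $\gamma$ bound a compressing disk. The curves of $F\cap\partial_+V'$ are essential, so $\gamma$ is essential on $\partial_+V'$. Since $T$ is incompressible, $\gamma$ bounds a disk in $M_i$.

Up to isotopy in $M_i$, the manifold $V'$ is a union of components of $V_i$ cut along a non-empty system $\mathcal D$ of disjoint essential disks. We may therefore regard $\gamma$ as an essential curve on $H_i$ that misses $\partial\mathcal D$. By (N) it bounds a disk in $V_i$ or in $W_i$. Strong irreducibility rules out $W_i$.

An innermost circle argument makes the disk in $V_i$ miss $\mathcal D$, so $\gamma$ bounds a disk in $V'$. A second such argument makes this disk miss the incompressible surface $F\cap V'$. Hence a cut or discard is possible, a contradiction. ∎

## 4 Amalgamating small manifolds

This section proves the main result.

**Theorem 4.1.** *Let $M$ be connected and irreducible, with incompressible, possibly empty, boundary. Suppose a non-empty closed incompressible surface $F$ cuts $M$ into small manifolds $X_1,\dots,X_n$. Then $\sum h(X_l)\le g(M)+n-2$.*

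**Remark 4.2.** Equality occurs. The trefoil exterior is small and has handle number one. It is a union of two solid tori, each meeting the boundary in an annulus. Glue two copies so that the cores of these annuli cross once. Then the four solid tori pair off along disks to form two genus two handlebodies.

A *core* of $X$ is the closure of the complement of a collar of $\partial X$. Call a submanifold *large* if it contains a core.

Smallness enters only through the next lemma. It builds on the observation, used in [2, Section 5], that an essential surface cuts a small manifold into compression bodies.

**Lemma 4.3.** *Let $X$ be a small manifold with non-empty incompressible boundary, and suppose $X$ is not a product. Let $C'\subset C$ be codimension zero submanifolds with incompressible frontiers, where $C$ is large and $C'$ is not. Let $K=\overline{C\setminus C'}$. Let $A$ be $K\cap\partial C$, with any collection of closed components omitted. Then $h(X)\le\mu(K,A)$.*

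*Proof.* Let $\hat A$ be $\partial C$ with the same closed components omitted. The components of $C'$ are irreducible and $\pi_1$–injective. Remove a collar of $\partial C'$ from $C'$, cut along disks until no compression of the boundary remains, and delete all balls. Call the result $C''$.

The manifold $K'=\overline{C\setminus C''}$ is obtained from $K$ by adding a collar, 2–handles and 3–handles. Therefore
$$\mu(K',\hat A)\le\mu(K,A).$$
The closed surface $\partial C''$ is incompressible in $X$.

Let $X'$ be the component of $C$ that contains a core. Its frontier is incompressible and lies in a collar of $\partial X$. Each frontier component is thus parallel into $\partial X$, on the side away from $X'$. So $X'\cong X$, and any core of $X'$ is a core of $X$.

By smallness, each component of $\partial C''$ in $X'$ is parallel to a component of $\partial X'$. Since $X'$ is not a product, the regions of parallelism are nested or disjoint. Removing them all leaves a manifold $X''\cong X$, which is a component of either $C''$ or $K'$. It is not a component of $C''$, because $C'$ is not large.

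Each component of $K'$ meets $\hat A$ in a union of boundary components, and has no sphere in its boundary. By Lemma 2.1(5) each has non-negative cost, and $X''$ has cost at least $h(X)$. Hence $h(X)\le\mu(K',\hat A)$. ∎

*Proof of Theorem 4.1.* Suppose two components of $F\cup\partial M$ cobound a product piece. Deleting one of them from $F$ lowers $n$ by one and preserves $\sum h(X_l)$. If repeating this empties $F$, we need only $h(M)\le g(M)-1$, which follows from Lemma 2.1(5) applied to a minimal genus splitting. So we may assume that $F$ is positioned as in Lemma 3.3.

Shrink each $V_i$ in *rounds*. The first round consists of cuts and discards, performed for as long as possible. It contains a cut, by Lemma 3.3(2). Each later round consists of one annulus or band move, followed by as many cuts and discards as possible.

Let $V_i^r$ be the result of round $r$, and let $V_i^{s}$ be the final product. Write $N_i=M_1\cup\dots\cup M_i$, with $N_0=\emptyset$. The chains
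$$N_{i-1}\ \subset\ N_{i-1}\cup V_i^{s}\ \subset\ \cdots\ \subset\ N_{i-1}\cup V_i^1\ \subset\ N_i$$
join to form an increasing sequence of *stages* from $\emptyset$ to $M$.

Fix $X=X_l$. To each stage associate the closure $C$ of the part of $X$ outside it. The frontier of $C$ is incompressible in $X$, by Lemma 3.4 and the incompressibility of $T$. For consecutive stages, with associated submanifolds $C\supset C'$, define $K$ and $A$ as in Lemma 4.3. In the step that ends at $N_i$, omit from $A$ any components of $\partial X$ lying in $\partial_-W_i$.

**Claim.** *The cost $\mu(K,A)$ is at most the number of cuts in $X$ undone during the step, plus one if an annulus move is undone.*

*Proof.* By Lemma 2.1(1) we may undo the moves one at a time. Each time, the restored region is cut along $F$, and is attached along $F$ and the smaller compression body.

- Undoing a cut restores a 1–handle. This costs one, in the manifold $X_l$ that contains it.
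- Undoing a discard restores a solid torus, attached along the empty set. This costs nothing.
- Undoing an annulus move restores a copy of $B\times I$ on each side of $B$. One is attached along $B\times\{0\}$ and costs nothing. The other is attached along $B\times\partial I$ and costs one.
- Undoing a band move restores a ball on each side of $F$. The ball containing $\Delta$ is attached along a disk. The other is attached along an annulus, so it is a 2–handle. Both cost nothing.

The product $V_i^s$ is a collar, and costs nothing. In the step that ends at $N_i$ we also attach the pieces $P$ of $W_i$ along $\partial_+P\cup G_P$. These cost nothing, by Lemmas 3.2 and 2.1(4). ∎

Let $u(X)$ be the total number of cuts whose disks lie in $X$. By Lemma 3.2,
$$\sum_l u(X_l)=\sum_i j(V_i)\le g(M)-1.$$
If $X$ is a product then $h(X)=0\le u(X)$. Otherwise note that $C=X$ at the first stage and $C=\emptyset$ at the last. There is therefore a step at which $C$ ceases to be large. Applying Lemma 4.3 and the Claim to that step gives
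$$h(X)\le u(X)+1.$$

Finally, let $X$ contain the first cut made in $V_1$, and suppose $X$ is not a product. If the step just chosen undoes an annulus move, then it does not undo a first round, so that cut is not counted in its cost. If it undoes no annulus move, the extra one does not arise. Either way $h(X)\le u(X)$ for this piece. Summing over the pieces,
$$\sum_l h(X_l)\le (g(M)-1)+(n-1).\qquad∎$$

## 5 Amalgamating arbitrary manifolds

We now drop the assumption of smallness.

**Theorem 5.1.** *Let $X$ and $Y$ be connected and irreducible, with connected incompressible boundary $F$, and let $M=X\cup_FY$. Then $g(M)\ge\frac13(g(X)+g(Y))+\chi(F)$.*

We will assemble $X$ and $Y$ from the pieces of the $V_i$ and $W_i$. As in [9] and [13], the difficulty is that there may be arbitrarily many annuli, and the handles they contribute must be cancelled. We keep track of this with a weight on pieces.

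Let $G$ be admissible in $V$. For a piece $P$, let $k(P)$ be the number of annuli among the components of $\partial_+P$. Let $\ell(P)$ be the number of annuli and tori among the components of $\partial_-P$. For a set $\mathcal B$ of annular components of $\partial_+P$, put
$$\phi(P,\mathcal B)=\mu(P,\ \partial_-P\cup G_P\cup\mathcal B)+|\mathcal B|+\ell(P).$$
By Lemma 2.1(3), enlarging $\mathcal B$ does not decrease $\phi$.

Call $P$ *fibered* if $\partial_+P$, $\partial_-P$ and $G_P$ consist of annuli and tori. In that case $\chi(P)=\chi(\partial_-P)=0$, so by Lemma 3.2 the piece has one of four types. We define its weight $\psi(P)$ by the table.

| Type | Description | $\psi(P)$ |
|---|---|---|
| (a) | solid torus, $\partial_-P=\emptyset$, $G_P$ non-empty and longitudinal | $k(P)-2$ |
| (b) | any other solid torus with $\partial_-P=\emptyset$ | $k(P)$ |
| (c) | $\partial_-P\times I$, with $\partial_-P$ an annulus | $k(P)-1$ |
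| (d) | $\partial_-P\times I$, with $\partial_-P$ a torus | $k(P)$ |

If $P$ is not fibered, put $\psi(P)=\phi(P,\mathcal A)$, where $\mathcal A$ is the set of all annular components of $\partial_+P$.

Lemma 2.1(2) and (3) give the following.

**(†)** *Attach a fibered piece along all of its boundary except one annulus of $\partial_\pm P$. The cost is zero in types (a) and (c), and at most one in types (b) and (d). In type (d) the same bound holds if $\partial_-P$ is also left unattached.*

Consequently, for every piece,
$$\phi(P,\mathcal B)\le\psi(P)+1\quad\text{whenever }\mathcal B\text{ does not cover }\partial_+P.\tag{4}$$
For a fibered piece with $k(P)\ge1$, enlarge $\mathcal B$ until it omits only one annulus, and use (†). The case $k(P)=0$ is immediate. For a non-fibered piece we have $\phi(P,\mathcal B)\le\psi(P)$ for all $\mathcal B$.

**Lemma 5.2.** *Suppose the pieces can be two-colored so that the two sides of each component of $G$ have different colors. Then*
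$$\sum_P\psi(P)\le3j(V)-4\chi(G).$$

*Proof.* The moves preserve the coloring. When $V$ is a product and $G$ is vertical, every weight is zero. By Lemma 3.2 it suffices to show that undoing a cut, discard, annulus move or band move raises the total weight by at most $3$, $0$, $0$ or $4$ respectively. Primes denote objects after the move. The case of a discard is clear.

*Cut.* A piece $P$ is obtained by adding a 1–handle to one or two pieces $P'_e$. It is not fibered. The annuli of $\partial_+P$ are those annuli of the $\partial_+P'_e$ that carry no foot of the handle, so they cover no $\partial_+P_e'$. By Lemma 2.1(1) and inequality (4),
$$\psi(P)\le1+\sum_e(\psi(P'_e)+1)\le\sum_e\psi(P_e')+3.$$

*Annulus move.* Undoing the move creates the piece $B\times I$, of weight $-1$. The piece $P$ across $B$ arises from $P'$ by transferring an annulus $B$ from $\partial_+P'$ to $G_P$. We must show $\psi(P)\le\psi(P')+1$.

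The two pieces are both fibered or both non-fibered. If they are fibered then $k$ rises by one, and the type is either unchanged or passes from (b) to (a). This gives the inequality.

Suppose they are not fibered, and let $\mathcal A$ be the set of annuli of $\partial_+P$. No member of $\mathcal A$ meets $B$ in two curves. Otherwise a torus of $\partial_+V'$ would miss $G'$, making $P'$ fibered. There are three cases.

- No member meets $B$. Lemma 2.1(2) with $r=1$ gives $\phi(P,\mathcal A)\le\phi(P',\mathcal A)+1$.
- Exactly one member $E$ meets $B$. Then $E\cup B$ is attached to $G_{P'}$. Lemma 2.1(2) with $r=0$ gives $\phi(P,\mathcal A)\le\phi(P',\mathcal A\setminus\{E\})+1$.
- Two members meet $B$. Their union with $B$ is a single annulus of $\partial_+P'$. The attaching surfaces that define $\psi(P)$ and $\psi(P')$ agree, and $k(P)=k(P')+1$.

*Band move.* Let $P$ contain $\Delta$, and let $Q\ne P$ be the piece across $G$ from $\Delta$. Neither is fibered.

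Cutting $P$ along $\Delta$ gives one or two pieces $P'_e$. The arc $\Delta\cap\partial_+V$ does not lie in an annulus of $\partial_+P$, since cutting along it creates no disk. So the annuli of $\partial_+P$ survive, and they cover no $\partial_+P'_e$. To build $P$, first attach a neighborhood of $\Delta$ along a disk, at no cost, and then attach the $P'_e$. The two copies of $\Delta$ add no new component to the attaching surface. By Lemma 2.1(2) and inequality (4), $\psi(P)\le\sum\psi(P'_e)+2$.

The piece $Q$ arises from $Q'$ by transferring a band from $\partial_+Q'$ to $G_Q$. As $\chi(\partial_+Q')<0$, the piece $Q'$ is not fibered. At most two annuli of $\partial_+Q$ meet the band, and the others are annuli of $\partial_+Q'$. Lemma 2.1(2) with $r=0$ gives $\psi(Q)\le\psi(Q')+2$. ∎

*Proof of Theorem 5.1.* Write $g=g(M)\geq 2$. Since $g(X)+g(Y)=h(X)+h(Y)+2-\chi(F)$, we must show
$$h(X)+h(Y)\le3g-2-2\chi(F).$$
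Position $F$ as in Lemma 3.3. If $F\subset T$ then $X$ and $Y$ are unions of the $M_i$, and Lemma 2.1 gives $h(X)+h(Y)\le g-1$. So assume that $F$ meets all the compression bodies admissibly.

Put $V=\bigsqcup V_i$ and $W=\bigsqcup W_i$. For the pieces of $V$ define:

- $\Psi_V$, the total weight;
- $\kappa_V$, the sum of $k(P)$ over the fibered pieces;
- $\alpha_V$ and $\gamma_V$, the numbers of pieces of types (a) and (c);
- $\theta_V$, the number of tori in the negative boundaries of non-fibered pieces.

Define the same quantities for $W$. A *level annulus* is an annular component of some $\partial_\pm P$. Let $a$ be the number of level annuli in $T$. Let $b$ be the number in $\bigcup H_i$ that lie between a non-fibered piece of $V$ and a fibered piece of $W$.

We build $X\sqcup Y$ on its boundary, one piece at a time.

*First attach the fibered pieces.* Each of them meets $F$, since no $H_i$ is a torus. Join two fibered pieces when they share a level annulus, and call the components of the resulting graph *clusters*.

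Suppose a cluster contains a piece that shares a level annulus with a non-fibered piece. Attach the members of the cluster in order of decreasing distance from that piece. Then each member, when its turn comes, has some number $q\ge1$ of level annuli not yet present. By Lemma 2.1(3) and (†), it costs at most $q-1$ in types (a) and (c), and at most $q$ in types (b) and (d).

If a cluster has no such piece, order it in the same way toward an arbitrary last piece. The same bounds hold, except that the last piece may cost one more.

There is at most one cluster of this second kind. Its surfaces $G_P$ form a closed subsurface of $\partial X$ or $\partial Y$. So it includes every piece on that side that meets $F$. This cannot happen on both sides, because $F$ meets some $H_i$ and $\chi(H_i)<0$.

The fibered pieces contain at most $\kappa_V+b+a$ level annuli. Their total cost is therefore at most
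$$\kappa_V+b+a-\alpha_V-\gamma_V-\alpha_W-\gamma_W+1.\tag{5}$$

*Next attach the non-fibered pieces,* in the order $V_1,W_1,V_2,W_2,\dots$. A piece $P$ of $V$ is attached along $\partial_-P\cup G_P\cup\mathcal B$, where $\mathcal B$ consists of the annuli of $\partial_+P$ shared with fibered pieces. It costs at most $\psi(P)-|\mathcal B|-\ell(P)$. Summed over these pieces, the three terms are
$$\Psi_V-(\kappa_V-2\alpha_V-\gamma_V),\qquad b,\qquad \theta_V+a-\gamma_V.$$

A piece $Q$ of $W$ is attached along $\partial_+Q\cup G_Q$, together with some annuli and tori of $\partial_-Q$. By Lemma 3.2 and Lemma 2.1(2) and (4), it costs at most the number of these tori. So the pieces of $W$ cost at most $\theta_W$ in total.

Add these costs to (5), and write $\delta=\alpha+\gamma-\theta$. Lemma 2.1(5) gives
$$h(X)+h(Y)\le1+\Psi_V+\delta_V-\delta_W.$$
Reversing the generalized splitting gives the same inequality with $V$ and $W$ exchanged. Average the two and apply Lemma 5.2, coloring the pieces by $X$ and $Y$:
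$$h(X)+h(Y)\le1+\tfrac12(\Psi_V+\Psi_W)\le1+3(g-1)-2\chi(F).\qquad∎$$

## 6 Manifolds with extreme degeneration

We finish by showing that the coefficient in Theorem 5.1 is optimal.

**Theorem 6.1.** *For each $f\ge2$ there is a constant $c_f$ with the following property. For every $n\ge2$ there are irreducible manifolds $X$ and $Y$, with connected incompressible boundary $F$ of genus $f$, and a gluing such that*
$$g(X)\ge2n+1,\qquad g(Y)\ge n,\qquad g(X\cup_FY)\le n+c_f.$$

The idea of gluing exceptional fibers to primitive annuli comes from Schultens and Weidmann [14]. We combine it with a second identification, which joins a strand of a tangle to the outside of the same tangle.

**The manifold $X$.** In each ball $D^2\times[i-1,i]$, for $1\le i\le2n$, place one column of the pretzel tangle $(3,3,\dots,3)$. Each column has two ends on each face. Both of its strands run from one face to the other.

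Let $L_i$ be the exterior of the $i$th column, and let $L=\bigcup L_i$. The boundary of $L_i$ consists of pairs of pants $Q_{i-1}$ and $Q_i$, annuli $A_i$ and $B_i$ around the strands, and the annulus $C_i=\partial D^2\times[i-1,i]$. Choose the labels so that $\bigcup A_i$ and $\bigcup B_i$ are annuli. A column is a rational tangle, so

**(‡)** *$L_i$ is obtained from $(A_i\cup B_i)\times I$ by adding one 1–handle.*

Fix irreducible manifolds $J$ and $J'$ with connected incompressible boundaries of genus $2$ and $f$. By duality, each has a homomorphism $\rho$ from its fundamental group to $\mathbb Z/2$ that is non-zero on some non-separating boundary curve. Extend that curve to a pair of pants with connected complement in the boundary. Then $\rho$ is non-zero on exactly two of its three boundary curves.

Glue these pairs of pants to $Q_0$ and $Q_{2n}$, matching those two curves with the meridians of the strands. The result is $X=J\cup L\cup J'$. Its boundary $F$ is connected and has genus $f$.

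**The manifold $Y$.** Let $E=(\text{annulus})\times I$. Glue its two ends to $A_1\cup\dots\cup A_{2n-2}$ and to $C_3\cup\dots\cup C_{2n}$. Do this so that $E$ is a union of products $E_i$ joining $A_i$ to $C_{i+2}$. Reflect the circle factor at one end if orientability requires it.

Let $Z$ be Seifert fibered over a disk, with $n$ exceptional fibers of order two. Glue a vertical annulus of $\partial Z$ to $\bigcup B_i$.

The boundary of $X\cup E\cup Z$ is connected and has genus $f$. Cap it off with another copy $J''$ of $J'$ to obtain $M$, and put $Y=E\cup Z\cup J''$.

**Lemma 6.2.** *The manifolds $X$ and $Y$ are irreducible and have incompressible boundary.*

*Proof.* The boundary curves of $Q_{i-1}$ and $Q_i$ are non-zero in $H_1(L_i)$, so these pants are incompressible in $L_i$. Thus $X$ is a union of irreducible manifolds along incompressible pants. Likewise $Y$ is a union of irreducible manifolds along three incompressible annuli. Both are therefore irreducible.

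Suppose $F$ has a compressing disk. Choose one whose boundary meets these pants or annuli minimally, and remove all circles of intersection. Some arc of intersection remains, since each part of $F$ is $\pi_1$–injective in the manifold that contains it. An outermost arc cuts off a disk, which meets $F$ in an arc $\beta$.

If this disk lies in $L_i$ or $E$, then $\beta$ lies in an annulus with both ends on one boundary curve. So $\beta$ is inessential. If the disk lies in $J$, $J'$, $J''$ or $Z$, then its boundary bounds a disk in the boundary of that manifold, and again $\beta$ is inessential. Either case contradicts minimality. ∎

**Lemma 6.3.** *We have $g(X)\ge2n+1$ and $g(Y)\ge n$.*

*Proof.* For a manifold with connected boundary, the genus is at least the rank of the fundamental group.

A Fox 3–coloring passes unchanged through three half twists. So choose any transpositions $\tau_0,\dots,\tau_{2n}$ in $S_3$. There is a homomorphism $\pi_1L\to S_3$ that sends both Wirtinger meridians at $Q_i$ to $\tau_i$, for each $i$. Using $\rho$, it extends over $J$ and $J'$ with images $\langle\tau_0\rangle$ and $\langle\tau_{2n}\rangle$.

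This gives $3^{2n+1}$ homomorphisms $\pi_1X\to S_3$, all with the same sign character. A group of rank $r$ has at most $3^r$ such homomorphisms. Hence $g(X)\ge2n+1$.

With $\mathbb Z/2$ coefficients, $H_1(Y)$ surjects onto $H_1(Y,E\cup J'')\cong H_1(Z,Z\cap J'')\cong(\mathbb Z/2)^n$. Hence $g(Y)\ge n$. ∎

*Proof of Theorem 6.1.* It remains to bound $g(M)$. Cut $Z$ along vertical annuli into solid tori $Z_0,Z_2,Z_4,\dots,Z_{2n}$. For even $i\ge2$, the solid torus $Z_i$ contains one exceptional fiber and meets $\partial Z$ in $B_i$. The remaining one, $Z_0$, contains the $B_i$ with $i$ odd.

Let $V$ be the union of the $L_i$, $E_i$ and $Z_i$ with $i\ge2$ even. Let $W$ be the union of $Z_0$ and the $L_i$ and $E_i$ with $i$ odd.

Build $V$ by starting with its $Z_i$ and adding $L_{2n},E_{2n-2},L_{2n-2},E_{2n-4},\dots$ in turn. Each $E_i$ is a collar on $C_{i+2}$. The first $L_i$ is attached along $B_i$, and each later one along $A_i\cup B_i$. By (‡), adding an $L_i$ amounts to adding one 1–handle. So $V$ is a handlebody with $\chi(V)=-n$. The same argument, starting from $Z_0$, shows that $W$ is a handlebody.

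Now assemble $M$ in the order $J,J',J'',V,W$. By Lemma 2.1(2), the cost of the first three is bounded in terms of $f$ alone. The handlebody $V$ is attached along the union of $C_2$, $A_{2n}$, $Q_{2n}$ and one annulus of $E\cap J''$, so it costs at most $n+4$. The handlebody $W$ is attached along its whole boundary and costs nothing. Lemma 2.1(5) now gives $g(M)\le n+c_f$. ∎
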